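# Direct cascade and late-time scaling of spin turbulence in quenched antiferromagnetic spinor Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin turbulence of a 2D antiferromagnetic spin-1 condensate after a quench of the quadratic Zeeman energy $q$ from the easy-axis to the easy-plane polar phase. Near the critical point, its weakly nonlinear stage is described by a four-magnon kinetic equation, whose kernel we obtain in closed form. For this equation we prove that the mean wave number of the magnetization spectrum increases at all times and grows as $|q|^{2/3}t^{1/3}$, up to powers of $\ln t$. Neither self-similarity nor locality is assumed. The length scale $|q|^{-1/2}$ of turbulence generation is thus succeeded by $|q|^{-2/3}t^{-1/3}$, and the $m_z=0$ population cannot decay faster than $t^{-2/3}$, up to a logarithm. We also show that the spectrum of constant energy flux is flat and local, with Kolmogorov constant $\{24/[\pi(15-\pi^2)]\}^{1/3}$.

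## I. Introduction

A quench through a phase transition deposits energy at long wavelengths, and an isolated system can equilibrate only by moving this energy to short ones. Spinor Bose-Einstein condensates (BECs) allow the transfer to be imaged. They raise the question of whether the scaling laws of the initial instability survive in the turbulence that follows.

In this paper, we answer this question, within weak-turbulence theory, for a 2D antiferromagnetic spin-1 BEC. Its spin state is described by a director $\vec d$. The director lies along $z$ in the easy-axis polar (EAP) phase at $q>0$, and in the $xy$ plane in the easy-plane polar (EPP) phase at $q<0$. After a quench to small negative $q$, the EAP state is unstable on the scales $k_q=\sqrt{2m|q|}/\hbar$ and $t_q=h/\sqrt{8|q|c_2n}$. Here $m$ is the atomic mass, $n$ the density, and $c_2>0$ the spin interaction coefficient.

Kang *et al.* [1] found that spin turbulence is generated on these two scales. They also saw the magnetization spectrum drift to high wave numbers, which suggested a direct cascade, and a nonexponential decay of the $m_z=0$ fraction $\eta$. They obtained no law for either process. Later work treated the phase ordering by vortex annihilation [2,3] and the early dynamics of stronger quenches [4]. For the spin interaction energy, Fujimoto and Tsubota [5] proposed a $k^{-1}$ spectrum at long wavelengths and a $k^{-7/3}$ spectrum at short ones. Their argument was dimensional and left locality open, and their antiferromagnetic simulations departed from $k^{-1}$. The $k^{-7/3}$ range was recently observed in a driven condensate [6].

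Wave-turbulence scaling has been applied to magnons of the Heisenberg antiferromagnet [7]. Weak gravitational waves have the same dimensional scaling as our problem. For them, a flat energy spectrum was derived in Ref. [8], and a $t^{1/3}$ front was found in a diffusion model [9]. The exponents below could therefore be anticipated. Energy transfer to infinite wave number has been proved for other four-wave equations [10,11], but we know of no bounds on its rate for the equation considered here.

We prove that the mean wave number $K$ of the magnetization spectrum always increases, and that at late times

$$
c\,\frac{(t/t_q)^{1/3}}{[\ln (t/t_q)]^{1/3}}\le\frac{K}{k_q}\le C\,(t/t_q)^{1/3}[\ln (t/t_q)]^{1/6}.\tag{1}
$$

Throughout, $c$ and $C$ denote positive constants that may change from line to line. We deduce that $\eta$ cannot decay exponentially, and we determine the constant-flux spectrum with its exact amplitude. The kinetic equation rests on the usual random-phase closure, which we do not prove. The results are derived from that equation without further approximation.

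Section II sets up the kinetic equation. Section III establishes the cascade, its spectrum, and its scaling. Section IV discusses the range of validity and open problems.

## II. Model

In the Cartesian spin basis, write the order parameter as $\sqrt n(\vec d+i\vec e)$ times a phase, with $\vec e\perp\vec d$ small. The magnetization is $\vec M=2n\,\vec d\times\vec e$. At wavelengths well above the spin healing length $\xi_s=\hbar/\sqrt{2mc_2n}$, the density and phase decouple. The Gross-Pitaevskii Lagrangian density reduces to

$$
2\hbar n\,\vec e\cdot\partial_t\vec d-2c_2n^2e^2-\tfrac12\rho(\nabla\vec d)^2-|q|nd_z^2,
$$

where $\rho=\hbar^2n/m$. Eliminating $\vec e$ gives the nonlinear sigma model [12]

$$
\mathcal L=\frac\rho2\left[c_s^{-2}(\partial_t\vec d)^2-(\nabla\vec d)^2-k_q^2d_z^2\right],\tag{2}
$$

with $c_s^2=c_2n/m$ and $\vec M=(\hbar/c_2)\,\vec d\times\partial_t\vec d$. The quench releases the energy density $|q|n=\rho k_q^2/2$, and $t_q=\pi/(c_sk_q)$.

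Around the EPP state $\vec d=\hat x$, there are two magnon branches, $d_y$ and $d_z$. Once the energy resides at $k\gg k_q$, both have frequency $c_sk$ and a small squared amplitude, of order $(k_q/k)^2$. Weak-turbulence theory [13] then applies. We assume a homogeneous, isotropic state in which the two branches are equally populated and hold the released energy. We neglect vortices, the thermal cloud, and the gap of the $d_z$ branch. Higher gradients, coupling to phonons, and spontaneous scattering drop out as $q\to0$ at fixed $k/k_q$ and $t/t_q$.

Set $\hbar=c_s=1$ for the moment. The quartic vertex of Eq. (2) gives the amplitude [14]

$$
(s_1\delta_{ab}\delta_{cd}+s_2\delta_{ac}\delta_{bd}+s_3\delta_{ad}\delta_{bc})/\rho,
$$

where the Mandelstam variables satisfy $s_1+s_2+s_3=0$. Its square, summed over $b,c,d$, is $\sum_is_i^2/\rho^2$. Let $f_k\gg1$ be the occupation number and $N=f/\rho$. The Boltzmann equation is

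$$
\partial_tN_1=\frac1{4k_1}\int\prod_{j=2}^4\frac{d^2k_j}{8\pi^2k_j}\,(2\pi)^3\delta^{(3)}\,\sum_is_i^2\;\mathcal F,\tag{3}
$$

where $\delta^{(3)}$ conserves energy and momentum, and $\mathcal F=N_3N_4(N_1+N_2)-N_1N_2(N_3+N_4)$.

The angular integrals can be done exactly. Fix $\vec P=\vec k_1+\vec k_2$, so that $s_1=(k_1+k_2)^2-P^2$. The two incoming angles give the weight $4[s_1(4k_1k_2-s_1)]^{-1/2}$, and the outgoing angles give the analogous weight. Since $d^2P\to\pi\,ds_1$,

$$
\int d\theta_2d\theta_3d\theta_4\,\delta^{(2)}s_1^2=32\,G(k_1k_2,k_3k_4),
$$

$$
G(p,p')=\int_0^{\min(p,p')}\!\!\frac{s\,ds}{\sqrt{(p-s)(p'-s)}}=\frac{p+p'}2\ln\frac{\sqrt p+\sqrt{p'}}{|\sqrt p-\sqrt{p'}|}-\sqrt{pp'}.\tag{4}
$$

The other two channels follow in the same way by fixing the momentum transfer. Restoring units, with $N=\hbar c_sf/\rho$ and $\tau=c_st/8\pi^3$, we obtain

$$
k_1\partial_\tau N_1=\int dk_2dk_3dk_4\,\delta(k_1+k_2-k_3-k_4)\,W\mathcal F,\tag{5}
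$$

$$
W=G(k_1k_2,k_3k_4)+G(k_1k_3,k_2k_4)+G(k_1k_4,k_2k_3).\tag{6}
$$

Define $g=kN$ and the moments $I_\mu=\int k^\mu g\,dk$. The energy spectrum is $\mathcal E(k)=\rho k^2N/\pi$. The 2D power spectrum of the axial magnetization $M_z$ is $P(k)=\rho kN/c_2$. With $K$ the mean of $k$ under the weight $P(k)\,d^2k$, and $\eta=\langle d_z^2\rangle$, we have

$$
I_1=\frac{\pi k_q^2}2,\qquad K=\frac{I_2}{I_1},\qquad\eta=\frac{I_{-1}}{2\pi}.\tag{7}
$$

Relabeling the wave numbers puts Eq. (5) in the weak form

$$
\frac d{d\tau}\int\phi\,g\,dk=\int dk_1dk_2dk_3\,WN_1N_2N_3\,(\phi_3+\phi_4-\phi_1-\phi_2),\tag{8}
$$

where $k_4=k_1+k_2-k_3>0$. By a *solution* we mean a function $N$ with three properties:

- It is positive and continuously differentiable for $k>0$, $\tau\ge0$.
- It obeys Eq. (8) for Lipschitz $\phi$ compactly supported in $k>0$.
- Its moments $I_0$ and $I_3$ are bounded on bounded time intervals.

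Magnons are allowed to condense at $k=0$.

## III. Results

### A. Emergence of the direct cascade

We first collect the properties of $W$. Write $G(p,p+D)$ as

$$
\Gamma(p,D)=\int_0^p\frac{(p-\sigma)\,d\sigma}{\sqrt{\sigma(\sigma+D)}}.
$$

This function is homogeneous of degree one. It decreases with $D$, while $\sqrt D\,\Gamma$ increases. Hence $\partial\ln\Gamma/\partial\ln D\in[-\frac12,0]$ and $\partial\ln\Gamma/\partial\ln p\in[1,\frac32]$. The inequalities $\max(D,\sqrt{\sigma D})\le\sigma+D\le p+D$ give

$$
\tfrac43\,p^{3/2}(p+D)^{-1/2}\le\Gamma\le Cp^{3/2}[D(p+D)]^{-1/4}.\tag{9}
$$

Any resonant quartet consists of wave numbers $a$, $a+\alpha$, $a+\beta$, $a+\alpha+\beta$ with $\alpha,\beta\ge0$. With $\Sigma=2a+\alpha+\beta$, its kernel is

$$
W(a;\alpha,\beta)=\Gamma\big(a(a+\alpha+\beta),\alpha\beta\big)+\Gamma\big(a(a+\beta),\alpha\Sigma\big)+\Gamma\big(a(a+\alpha),\beta\Sigma\big).\tag{10}
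$$

The logarithmic derivative with respect to $\beta$ lies in $[-\frac12,\frac32]$ for the first two terms and in $[-1,0]$ for the third. Equation (9) yields

$$
W\le C(a\Sigma)^{3/2}[\alpha\beta(a+\alpha)(a+\beta)]^{-1/4}.\tag{11}
$$

For $\alpha\le\beta$, we have $\Sigma\le2(a+\beta)$ and $\alpha/\beta\le(a+\alpha)/(a+\beta)$, so

$$
W\le Ca^{3/2}\alpha^{-1/2}(a+\beta).\tag{12}
$$

In particular, $W\min(\alpha,\beta)\le Ck_1k_2k_3$. The integrand of Eq. (8) is therefore at most $Cg_1g_2g_3\sup|\phi'|$, with the supremum taken over the range of the quartet. By dominated convergence, Eq. (8) extends to $\phi=k,k^2,k^3$. The first choice shows that $I_1$ is conserved.

As in Ref. [10], we sort $k_1,k_2,k_3$ into $x<y<z$, and we put $u=y-x$ and $v=z-y$. The three choices of $k_3$ have the kernels

$$
W_1=W(x;u,u+v),\quad W_2=W(x;u,v),\quad W_3=W(x-v;v,u+v),
$$

with $W_3=0$ for $v\ge x$. Then $\dot I_\mu=2\int_{x<y<z}N_xN_yN_z\,T_\mu$, where the dot denotes $d/d\tau$ and

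$$
\begin{aligned}
T_2&=2\left[u(u+v)W_1-uvW_2+v(u+v)W_3\right],\\
T_3&=3\left[u(u+v)(y+z)W_1-uv(x+z)W_2+v(u+v)(x+y)W_3\right].
\end{aligned}\tag{13}
$$

Only the $W_2$ term moves energy toward small $k$, and it is always outweighed. Let $\Gamma_1=\Gamma(x(z+u),u(u+v))$ be the first term of $W_1$. The bounds on the logarithmic derivatives give

$$
vW_2\le(u+v)(W_1-\Gamma_1)+\sqrt{v(u+v)}\,\Gamma_1\le(u+v)W_1-\tfrac12u\Gamma_1.
$$

Thus $T_2\ge u^2\Gamma_1$. By Eq. (9), $\Gamma_1\ge\frac43x^{3/2}y^{-1/2}z$, and so

$$
I_1\dot K\ge\frac83\int_{x<y<z}g_xg_yg_z\,\sqrt{xy}\,\Big(\frac uy\Big)^2>0.\tag{14}
$$

The mean wave number therefore increases for every solution, whatever the shape of the spectrum.

### B. Characterization of the cascade dynamics

#### 1. Time evolutions of the third moment and the entropy

The speed of the cascade is controlled by $A\equiv I_{1/2}$.

For an upper bound, let $\lambda=v/(u+v)$. Then $W_2\ge\lambda^{3/2}W_1$ and $x+z\ge\lambda(y+z)$. The first two terms in the bracket of $T_3$ add up to at most

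$$
u(u+v)(y+z)(1-\lambda^{7/2})W_1\le\tfrac72u^2(y+z)W_1.
$$

By Eq. (12), this is at most $C(xy)^{3/2}z^2$. The third term obeys the same bound, because $v<x$ and $u+v<y$ wherever $W_3\ne0$. Hence

$$
\dot I_3\le CI_1A^2.\tag{15}
$$

A lower bound is harder. The right-hand side of Eq. (14) vanishes for a sharp spectral line, which is in fact stationary. We must show that the spectrum cannot remain close to such a line for long. We do this with a localized entropy, in the spirit of the logarithmic estimates of parabolic theory [15].

For $0<r\ll R$, let $\psi(k)$ vanish outside $[r,2R]$, equal 1 on $[2r,R]$, and be linear on the two remaining intervals. Define $S=\int\psi^2\ln N\,k\,dk$. Taking $\phi=\psi^2/N$ in Eq. (8) gives

$$
\dot S=\int d^4k\,\delta\;W\psi_1^2\left(N_3N_4+\frac{N_2N_3N_4}{N_1}-2N_2N_3\right),
$$

where $\delta$ is the delta function of Eq. (5). To justify the following rearrangement, we first restrict all four wave numbers to a compact interval, where each term converges separately. The restriction is then removed by dominated convergence in Eq. (8).

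Let $\Omega$ be the region $|k_2-k_3|<|k_2-k_4|$. By the symmetry $3\leftrightarrow4$, the middle term equals twice its integral over $\Omega$. The exchange $1\leftrightarrow4$, $2\leftrightarrow3$ preserves $\Omega$, and

$$
\psi_1^2\Big(\frac{N_4}{N_1}-1\Big)+\psi_4^2\Big(\frac{N_1}{N_4}-1\Big)\ge-(\psi_1-\psi_4)^2.
$$

Write $\{k_2,k_3\}=\{x,y\}$ with $u=y-x>0$, and $\{k_1,k_4\}=\{w,w+u\}$. Then $\Omega$ is the region $|w-x|>u$, and

$$
\dot S\ge\int d^4k\,\delta\;W\psi_1^2N_3N_4-2\int_{x<y}N_xN_y\,\Lambda(x,y),\tag{16}
$$

$$
\Lambda=2\int_{|w-x|\le u}W\,dw+\int_{|w-x|>u}W\,[\psi(w+u)-\psi(w)]^2\,dw.
$$

We claim that, uniformly in $r$ and $R$,

$$
\Lambda\le C(xy)^{3/2}(u/y)^{1/2}.\tag{17}
$$

To see this, apply Eq. (11) with $a=\min(x,w)$, $\alpha=u$, $\beta=|w-x|$, and $\Sigma=w+y$.

In the first integral, $\Sigma\le2y$, $a+\alpha\ge y/2$, and $a+\beta\ge(x+\beta)/2\ge y\beta/2u$. Thus $W\le C(xy)^{3/2}(y\beta)^{-1/2}$, and integration over $\beta\le u$ gives the bound (17).

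In the second integral, $|\psi(w+u)-\psi(w)|\le3u/(w+u)$. Either $w>y$, or $w<x-u$, which forces $y<2x$. In both cases the integrand is at most

$$
C(xy)^{3/2}(u/y)^{7/4}\,w^{-3/4}|w-x|^{-1/4}.
$$

The integral of $w^{-3/4}|w-x|^{-1/4}$ over $0<w<x$ is a constant. For $w>y$, the difference of $\psi$ vanishes unless $w\in[r/2,2r]\cup[R/2,2R]$, and the integral over these ranges is also bounded by a constant. This proves Eq. (17).

In the first term of Eq. (16), keep only the pairs $\{k_3,k_4\}=\{x,y\}$ with $x<y<2x$ and $16r\le y\le R$, and keep only $k_1\in[y/8,y/4]$. There $\psi_1=1$, and $W\ge cy^2$ by Eq. (9). The term is therefore at least $c\int g_xg_y\sqrt{xy}$, taken over these pairs.

Now define

$$
B_\mu=\int_{x<y}g_xg_y\sqrt{xy}\,(u/y)^\mu,
$$

so that $B_0=A^2/2$. The omitted pairs have $y\ge2x$, $y>R$, or $y<16r$. They contribute to $B_0$ at most $\sqrt2B_{1/2}$, $AI_1/\sqrt R$, and $4A\sqrt r\,I_0$, respectively. Together with Eq. (17), this gives

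$$
cA^2\le\dot S+C\left(B_{1/2}+AI_1/\sqrt R+A\sqrt r\,I_0\right).\tag{18}
$$

It remains to bound $B_{1/2}$. For any $\sigma>0$, we have $(u/y)^{1/2}\le\sigma+\sigma^{-3}(u/y)^2$, so $B_{1/2}\le\sigma A^2+\sigma^{-3}B_2$.

Choose $y_*$ such that $\int_{y_*}^\infty g\,dk=I_1/R$, or set $y_*=0$ if $I_0\le I_1/R$. By Eq. (14), the pairs with $y<y_*$ contribute at most $\frac38R\dot K$ to $B_2$. The others contribute at most $A\int_{y_*}^\infty\sqrt k\,g\,dk$, which the Cauchy-Schwarz inequality bounds by $AI_1/\sqrt R$. Hence

$$
B_2\le\tfrac38R\dot K+AI_1/\sqrt R.\tag{19}
$$

We fix a small $\sigma$ and absorb the terms linear in $A$ by Young's inequality. The result is

$$
cA^2\le\dot S+C\left(R\dot K+I_1^2/R+rI_0^2\right).\tag{20}
$$

Physically, a broad spectrum raises $K$, whereas a narrow one amplifies the modes around it and raises $S$.

#### 2. Power spectrum of axial magnetization

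We next find the spectra that a steady source at long wavelengths can sustain. Write $\Delta\phi=\phi_1+\phi_2-\phi_3-\phi_4$. The fully symmetrized right-hand side of Eq. (8) is

$$
\frac14\int d^4k\,\delta\;WN_1N_2N_3N_4\,\Delta(1/N)\,\Delta\phi.
$$

Take $N=k^{-\nu}$ with $\nu>1$, and let $\phi''$ have compact support in $k>0$. We substitute $k_j=\Sigma\kappa_j$ and use

$$
\Delta\phi=\pm\int_0^\alpha\!\!\int_0^\beta\phi''(a+s+s')\,ds\,ds'.
$$

Integrating over $\Sigma$, which is a form of the Zakharov transformation [13], turns the expression into $\Pi(\nu)\int\phi''k^{6-3\nu}dk$, where

$$
\Pi(\nu)=\frac14\int_0^1\!\!\int_0^1d\kappa_1d\kappa_3\,\frac{W\,\Delta(\kappa^\nu)\,\Delta h_\nu}{(\kappa_1\kappa_2\kappa_3\kappa_4)^\nu}.\tag{21}
$$

Here $\kappa_1+\kappa_2=\kappa_3+\kappa_4=1$ and $h_\nu''(\kappa)=\kappa^{3\nu-7}$. Both $\kappa^\nu$ and $h_\nu$ are convex, so the integrand is nonnegative.

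By Eq. (12), a divergence can arise only when the smallest wave number $a$ tends to zero. If the others stay fixed, then $W\propto a^{3/2}$, and the integrand behaves as $a^{3/2-\nu}+a^{2\nu-7/2}$. If the two smallest shrink together by a factor $\lambda$, the contribution scales as $(\lambda^{4-2\nu}+\lambda^{\nu-2})\,d\lambda$. Both statements hold up to logarithms. The collision integral therefore converges exactly when

$$
5/4<\nu<5/2.
$$

For compactly supported $\phi$, we have $\int\phi''k^{6-3\nu}dk=(6-3\nu)(5-3\nu)\int\phi\,k^{4-3\nu}dk$. The only stationary power laws in this window are thus $\nu=5/3$ and $\nu=2$. The $k^{-1}$ law of Ref. [5] corresponds to $\nu=3$. It is nonlocal and cannot hold in the weakly nonlinear range.

For $\nu=5/3$, a test function that steps from 0 to 1 gives the magnon flux $-\Pi(5/3)<0$. For $\nu=2$, a test function that changes from 0 to $k$ gives the energy flux $\Pi(2)>0$. We show in the Appendix that

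$$
\Pi(2)=\frac{\pi^2(15-\pi^2)}3.
$$

The spectrum $N=bk^{-2}$ then carries the physical energy flux $\epsilon=\rho c_sb^3\Pi(2)/8\pi^4$ per unit area. Eliminating $b$ gives

$$
\mathcal E(k)=C_K\Big(\frac{\rho^2\epsilon}{c_s}\Big)^{1/3},\qquad C_K=\Big[\frac{24}{\pi(15-\pi^2)}\Big]^{1/3}\approx1.14.\tag{22}
$$

The spin interaction energy is half of this, and the axial magnetization spectrum is $P(k)=\pi\mathcal E/(c_2k)$.

### C. Scaling behavior

#### 1. Growth of the mean wave number

We return to the freely evolving turbulence. Let $k_0=[I_3(0)/I_1]^{1/2}$ and $X=k^3N/I_1$. Since a sharp line does not evolve, some seed is necessary. We require only that the initial spectrum exceed some power law, however weak:

$$
X(k,0)\ge\varepsilon\,[\min(k/k_0,\,k_0/k)]^\gamma,\qquad0<\varepsilon\le1,\quad\gamma>0.\tag{23}
$$

**Theorem.** *Let $N$ be a solution satisfying Eq. (23). Put $K_*=(I_1^2\tau)^{1/3}$ and $\ell=\ln(K_*/k_0)$. There are constants $c$ and $C$, depending only on $\varepsilon$ and $\gamma$, such that for $\ell\ge C$,*

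$$
c\,K_*\ell^{-1/3}\le K(\tau)\le C\,K_*\ell^{1/6}.\tag{24}
$$

*Moreover, for any $k'>0$, the fraction of the energy at $k<k'$, averaged over $[0,\tau]$, is at most $C(k'/K_*)^{1/2}\ell^{1/6}$.*

*Proof.* We have $\ln X\le X$ and $\int X\,dk/k=1$. For $R\ge k_0$, Eq. (23) then gives

$$
S(\tau)-S(0)\le4R^2+\int_0^{2R}\Big(\ln\frac1\varepsilon+\gamma\Big|\ln\frac k{k_0}\Big|\Big)k\,dk\le CR^2\ln\Big(2+\frac R{k_0}\Big).
$$

Integrating Eq. (20) in time and letting $r\to0$, we find

$$
\int_0^\tau A^2\,d\tau'\le C_1\Big[R^2\ln\Big(2+\frac R{k_0}\Big)+RK+\frac{K_*^3}R\Big],\tag{25}
$$

where $K=K(\tau)$ and $C_1$ depends only on $\varepsilon$ and $\gamma$.

For the upper bound, the Cauchy-Schwarz inequality and Eq. (15) give

$$
K^2\le I_3/I_1\le k_0^2+C\int_0^\tau A^2\,d\tau'.
$$

Choose $R=K_*\ell^{-1/3}$ in Eq. (25). Then $K^2\le CK_*^2\ell^{1/3}+CRK$, so $K\le CK_*\ell^{1/6}$.

The same choice now gives $\int_0^\tau A^2d\tau'\le CK_*^2\ell^{1/3}$. The energy fraction below $k'$ is at most $\sqrt{k'}A/I_1$. The last assertion follows by the Cauchy-Schwarz inequality in time.

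For the lower bound, Jensen's inequality gives $A^2\ge I_1^2/K$ at each time. Since $K$ increases, the left-hand side of Eq. (25) is at least $K_*^3/K$. Choose $R=\max(2C_1K,k_0)$. The last term on the right is then at most $K_*^3/2K$, and hence

$$
K_*^3\le CR^3\ln(2+R/k_0).
$$

This implies $R\ge cK_*\ell^{-1/3}$. For large $\ell$, this value exceeds $k_0$, so $R=2C_1K$. ∎

The logarithms come only from the entropy term. If the spectrum stays broad, in the sense that $B_2/A^2$ is bounded below, Eq. (19) gives Eq. (20) without $\dot S$. The same proof then yields $cK_*\le K\le CK_*$, with constants that depend on that lower bound.

We have not proved that solutions remain smooth for all time. The theorem holds as long as they do, and it also applies to a regularized equation that needs no such assumption. Remove the quartets with $\min(a,\alpha,\beta)<r$. By Eq. (12), the collision term becomes a bounded trilinear map on integrable $g$ and conserves $I_0$. Picard iteration then gives a unique positive global solution. The proof changes in only two places:

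- When $v<r\le u$, $W_2$ is absent from $T_3$. The bound (15) survives because $u+v\le2u$.
- Pairs with $x<r$ or $u<r$ are missing from Eq. (14). They add at most $A\sqrt r\,I_0+rI_0^2$ to Eq. (19).

Equation (20) is therefore unchanged, and Eq. (24) holds with cutoff-independent constants whenever $r\tau I_0^2\le K_*^2$.

For the quench, Eq. (7) gives

$$
K_*=k_q\Big(\frac t{32\,t_q}\Big)^{1/3}\propto|q|^{2/3}t^{1/3}.\tag{26}
$$

Here $t$ is counted from the start of the weakly nonlinear stage, at which $k_0$ is a fixed multiple of $k_q$. This proves Eq. (1). The units $k_q$ and $t_q$ of Ref. [1] continue to collapse the data, but at a fixed late time the length scale varies as $|q|^{-2/3}$.

#### 2. Spin population relaxation

Jensen's inequality, applied to the energy distribution $kg/I_1$, gives $I_{-1}\ge I_1/K^2$. Equations (7) and (1) then imply

$$
\eta\ge\frac{k_q^2}{4K^2}\ge c\,\frac{(t/t_q)^{-2/3}}{[\ln(t/t_q)]^{1/3}}.\tag{27}
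$$

This excludes both an exponential decay and the $1/t$ decay of a two-body loss with constant rate coefficient. The $d_z$ magnons retain a fixed share of the energy, and their amplitude can fall only as their wave number grows.

The bound does not depend on the modes near $k_q$, where the gap matters. By Hölder's inequality, the modes with $k>k'$ alone contribute at least $(\int_{k'}^\infty kg\,dk)^3/I_2^2$ to $I_{-1}$. By the theorem, for any fixed $k'$, these modes hold most of the energy during all but a vanishing fraction of the time.

## IV. Summary and outlook

We have derived the four-magnon kinetic equation of a 2D antiferromagnetic spin-1 BEC and proved that it produces a direct cascade with growth exponent $1/3$. The same estimates force a nonexponential decay of the $m_z=0$ population. We have also obtained the constant-flux spectrum, its locality, and its Kolmogorov constant.

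The theory requires a wide range $k_q\ll K\ll1/\xi_s$, which opens as $q\to0$. The experiment of Ref. [1] had $k_q\xi_s$ between 0.3 and 1.2 and a substantial thermal cloud, so we claim no quantitative comparison with it. The $k^{-7/3}$ range of Ref. [6] lies at $k\xi_s\gtrsim1$, also outside our range. A large, cold, box-trapped sample with $|q|\ll c_2n$ would allow a test of Eq. (26).

Three problems remain open. The first is to remove the logarithms from Eq. (24) for general initial data. The second is a matching upper bound on $\eta$, which requires the gap and the vortex cores. The third is to couple the cascade to the coarsening of half-quantum vortices [2,3], whose annihilation feeds energy into the magnons.

## Appendix: Evaluation of the Kolmogorov constant

In Eq. (21) with $\nu=2$, we have $h_2=\kappa\ln\kappa$. Put $\kappa_{1,2}=(1\pm\cos\varphi)/2$ and $\kappa_{3,4}=(1\pm\cos\chi)/2$. Let $s=\sin\varphi$, $\zeta=\cos\varphi$, $\vartheta=\pi/2-\varphi$, and $H=\kappa_1\ln\kappa_1+\kappa_2\ln\kappa_2$. The symmetry $\varphi\leftrightarrow\chi$ gives

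$$
\Pi(2)=16\int_{-1}^1\frac{HJ}{s^4}\,d\zeta,\qquad J=\int_0^\pi W\,\frac{\sin^2\chi-s^2}{\sin^3\chi}\,d\chi.
$$

Define

$$
L(\chi)=\ln\left|\frac{\sin\frac12(\varphi+\chi)}{\sin\frac12(\varphi-\chi)}\right|=2\sum_{j\ge1}\frac{\sin j\varphi\,\sin j\chi}j.
$$

By Eq. (4), two of the three terms of $W$ are

$$
\begin{aligned}
G(\kappa_1\kappa_2,\kappa_3\kappa_4)&=\tfrac18(s^2+\sin^2\chi)[L(\chi)+L(\pi-\chi)]-\tfrac14s\sin\chi,\\
G(\kappa_1\kappa_4,\kappa_2\kappa_3)&=\tfrac14[(1-\zeta\cos\chi)L(\chi)-s\sin\chi].
\end{aligned}
$$

The third follows from the second by $\chi\to\pi-\chi$. The series for $L$ gives, with all integrals over $(0,\pi)$,

$$
\int L\sin\chi=\pi s,\qquad\int L\csc\chi=\frac{\pi^2}2,\qquad\int L\cot\chi=\pi\vartheta.
$$

The integral $J$ converges, so its individual pieces may be evaluated as Hadamard finite parts. We use $2\csc^3\chi=\csc\chi+(\csc\chi)''$ and $2\cos\chi\csc^3\chi=(\cot\chi)''$, integrate by parts twice, and use $\partial_\chi^2L=\partial_\varphi^2L$. The boundary terms have no finite part because $L$ is odd about both endpoints. The resulting finite parts are

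$$
\int L\csc^3\chi=\frac{\pi^2}4,\qquad\int L\cos\chi\csc^3\chi=0,\qquad\int\csc^2\chi=0.
$$

The first term of $W$ thus contributes $-\pi^2s^4/16$ to $J$. Each of the other two contributes $\frac14(\pi^2/2-\pi\vartheta\zeta-\pi s-\pi^2s^2/4)$. Differentiation shows that $J/s^4=dU/d\zeta$, with the bounded function

$$
U=\frac\pi{4s^2}\Big(\frac\pi2\zeta-\vartheta\Big)-\frac{\pi\zeta}{4s}-\frac{\pi^2\zeta}{16}.
$$

Now $H(\pm1)=0$ and $dH/d\zeta=\operatorname{artanh}\zeta\equiv\varrho$, so $\Pi(2)=-16\int U\varrho\,d\zeta$. We have $\int\varrho\,\zeta\,d\zeta=1$ and $\int\varrho\,\zeta\,d\zeta/s=\pi$. For the first term of $U$, we use $d\zeta/s^2=d\varrho$ and $d\vartheta/d\varrho=\operatorname{sech}\varrho$. One integration by parts gives

$$
-\frac\pi8\int_{-\infty}^\infty\varrho^2\Big(\frac\pi2\operatorname{sech}^2\varrho-\operatorname{sech}\varrho\Big)d\varrho=-\frac\pi8\Big(\frac{\pi^3}{12}-\frac{\pi^3}4\Big)=\frac{\pi^4}{48}.
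$$

Therefore

$$
\Pi(2)=-16\Big(\frac{\pi^4}{48}-\frac{\pi^2}4-\frac{\pi^2}{16}\Big)=\frac{\pi^2(15-\pi^2)}3.
$$
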